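\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\gp}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esupp}{esupp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short positive loxodromics via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

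\begin{document}

\maketitle

\begin{abstract}
Fioravanti and Kerr proved that, if a subgroup of a graph product contains a regular or strongly irreducible element, then it contains one that is a uniformly short positive word in any given generating set. We give a short proof of their theorem, based on the normal form theorem and Serre's lemma. It also improves the bounds on the length of the word from exponential to polynomial.
\end{abstract}

\section{Introduction}

An element of a group is a \emph{generalised loxodromic} if it is loxodromic in some acylindrical action of the group on a hyperbolic space. Uniform growth estimates often begin by finding such an element among the short words in an arbitrary generating set. This can be done in hyperbolic groups \cite{Koubi} and in mapping class groups \cite{Mangahas}, but not in all acylindrically hyperbolic groups \cite{MO19}.

Fioravanti and Kerr \cite{FK} solved this problem for subgroups of a graph product $\gp_\G$, with no assumptions on the vertex groups and without using inverses of the generators. Their theorem concerns two classes of generalised loxodromics. An element $g\in\gp_\G$ is:
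\begin{itemize}
    \item \emph{regular} if it is a generalised loxodromic of $\gp_\G$ none of whose positive powers is conjugate into a vertex group;
    \item \emph{strongly irreducible} if it is loxodromic on the contact graph of $\gp_\G$, a quasi-tree on which $\gp_\G$ acts acylindrically \cite{Valiunas}.
\end{itemize}

The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem~3.13]{FK}. Below, $|\G|$ is the number of vertices of $\G$, and $\dim(\G)$ is the number of vertices in a largest clique. The vertex groups are arbitrary, and the set $U$ need not be finite or symmetric.

\begin{thmintro}\label{thm:main}
Let $\gp_\G$ be a graph product over a finite graph $\G$, and let $U\sq\gp_\G$. Set $d:=\dim(\G)$ and
\[ N:=48d\cdot\min\{|\G|,\ d|U|^2\}. \]
\begin{enumerate}
    \item If $\langle U\rangle$ contains a regular element, then so does $U^n$ for some $1\leq n\leq N$.
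    \item If $\langle U\rangle$ contains a strongly irreducible element, then so does $U^n$ for some $1\leq n\leq N$.
\end{enumerate}
In particular, $n$ is bounded in terms of $\G$ alone, and also in terms of $\dim(\G)$ and $|U|$ alone.
\end{thmintro}

The only new part of this statement is the value of $N$. The bound in \cite{FK} is $(2^{d+3}d)^k$ with $k=\min\{|\G|,|U|^2\}$, or $(6d+5)^k$ in the absence of $2$--torsion. Linear dependence on $|\G|$ is best possible, already for $d=2$ (see Section~\ref{sec:sharpness}).

Both classes of elements can be recognised from the \emph{essential support} $\esupp(g)$, the smallest $\La\sq\G$ such that $g$ is conjugate into $\gp_\La$. As in \cite{FK}, the real task is therefore to find a short positive word with large essential support.

\begin{thmintro}\label{thm:support}
With the above notation, let $\Sigma\sq\G$ have at least two vertices and not be a join. If $\Sigma\sq\esupp(f)$ for some $f\in\langle U\rangle$, then $\Sigma\sq\esupp(g)$ for some $g\in U^n$ with $1\leq n\leq N$.
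\end{thmintro}

Elements of large support were constructed, without a bound on their length, by Minasyan and Osin \cite[Theorem~6.16]{MO15}. One can think of them as simultaneous loxodromics on a family of Bass--Serre trees; see \cite{CU,CW} for general existence results of this kind. Fioravanti and Kerr obtain their bound from this point of view. They classify the pairs of tree isometries with elliptic product, and limit the bad configurations by a ``bounded creasing'' property that rests on \cite{CGN,CKN}. After also analysing involutions and common refinements of the trees, they can merge the supports of two elements by a word $g^mh^n$, which they then iterate.

Our proof needs none of these steps. We keep the first step of \cite{FK}, in which Serre's lemma covers $\Sigma$ by supports of elements of $U^2$. We then list some of these elements, in a suitable order and with repetitions, and write down a single product
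\[ h_1^{m_1}\cdots h_r^{m_r},\qquad h_i\in U^2,\quad m_i\in\{0,12d\}. \]
When this product is cyclically reduced, each factor can only lose, at each end, a subword that misses a vertex of the relevant part of its support (Lemma~\ref{lem:combining}). On the other hand, no conjugate of $h_i^{12d}$ is a product of six such subwords (Proposition~\ref{prop:thin}). It follows that one of the two values of $m_i$ leaves enough behind, whatever the other exponents are.

Some of the ingredients have close relatives. Proposition~\ref{prop:thin} is a variant of the estimates for the star length of powers in right-angled Artin groups \cite{KK,LL}, with star length replaced by the subgraph length of Berlyne and Russell \cite{BR}. Choosing from a short list of elements one that does not cancel is a familiar device \cite{AMS,Yang}. The statement of Lemma~\ref{lem:combining} resembles results on products of powers of partial pseudo-Anosovs \cite{CLM,Mangahas}. No result from these papers is used here.

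\begin{rem*}
The paper \cite{FK} also has versions of Theorem~\ref{thm:support} for supports that are joins \cite[Proposition~3.10 and Corollary~3.11]{FK}. That generality is not needed for the main theorem, and we do not recover it.
\end{rem*}

\textbf{Plan of the paper:} Section~\ref{sec:prelims} recalls standard facts on graph products. Theorems~\ref{thm:main} and~\ref{thm:support} are proved in Section~\ref{sec:main}, and Section~\ref{sec:sharpness} discusses the bound. For completeness, Appendix~\ref{app} proves the known description of regular and strongly irreducible elements in terms of supports.

\section{Preliminaries}\label{sec:prelims}

Nothing in this section is new. Section~\ref{sub:gp} deals with normal forms and supports, and Section~\ref{sub:trees} with Serre's lemma.

\subsection{Graph products}\label{sub:gp}

Fix a finite simplicial graph $\G$, with a non-trivial group $\gp_v$ for each vertex $v$, and put $d:=\dim(\G)$. The \emph{graph product} $\gp_\G$ is obtained from the free product of the $\gp_v$ by making $\gp_v$ and $\gp_w$ commute whenever $v$ and $w$ are adjacent. We identify a set of vertices $\La$ with the full subgraph that it spans. The subgroup generated by the $\gp_v$ with $v\in\La$ is denoted $\gp_\La$, and $\rho_\La\colon\gp_\G\to\gp_\La$ is the retraction killing the other vertex groups. We write $\La^\perp$ for the set of vertices adjacent to all vertices of $\La$, and set $\lk(v):=\{v\}^\perp$ and $\St(v):=\{v\}\cup\lk(v)$. A \emph{join} is a set $A\cup B$ with $A,B$ non-empty and $B\sq A^\perp$.

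The \emph{opposite graph} $\La^o$ has vertex set $\La$, with two distinct vertices adjacent exactly when they are not adjacent in $\G$. A non-empty set $\La$ is \emph{irreducible} if $\La^o$ is connected, that is, if $\La$ is not a join. In this case,
\begin{equation}\label{eq:diam}
    \operatorname{diam}(\La^o)\leq 2d-1,
\end{equation}
because alternate vertices of a geodesic in $\La^o$ form a clique of $\G$. In general, we refer to the connected components of $\La^o$ as the \emph{factors} of $\La$. There are at most $d$ of them, since choosing one vertex from each gives a clique.

A \emph{syllable of type $v$} is a non-trivial element of $\gp_v$. In a word made of syllables, a \emph{reducible pair} consists of two syllables of the same type $v$ such that all syllables between them have type in $\lk(v)$. Such a pair lets us shorten the word: slide the first syllable up to the second and multiply them, deleting the result if it is trivial. A word without reducible pairs is \emph{reduced}.

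\begin{thm}[Normal form {\cite[Theorem~3.9]{Green}, \cite[Theorem~2.2]{AM}}]\label{thm:nf}
Two reduced words represent the same element of $\gp_\G$ if and only if one can be turned into the other by repeatedly swapping consecutive syllables whose types are adjacent in $\G$.
\end{thm}

Thus all reduced words for an element $g$ have the same length $|g|$ and the same set of types $\supp(g)$, and we have $g\in\gp_\La$ if and only if $\supp(g)\sq\La$. The \emph{essential support} of $g$ is
\[ \esupp(g):=\bigcap_{c\in\gp_\G}\supp(cgc^{-1}). \]
A word is \emph{cyclically reduced} if all its cyclic permutations are reduced. Every conjugacy class contains an element represented by such a word, namely any element of least length. The next lemma therefore shows that our definition of $\esupp(g)$ agrees with the one in the introduction.

\begin{lem}\label{lem:cyclic}
Let $g$ be represented by a cyclically reduced word.
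\begin{enumerate}
    \item If $\La$ is a factor of $\supp(g)$ with $|\La|\geq2$, then $\rho_\La(g)$ is represented by a word $W$ whose set of types is $\La$ and whose positive powers are all reduced.
    \item We have $\esupp(g)=\supp(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\La$ be any factor of $\supp(g)$, and delete from the given word the syllables of type outside $\La$. These have type in $\La^\perp$, so what remains is a cyclically reduced word $W$ for $\rho_\La(g)$. A reducible pair in $W^n$ must then consist of two successive copies of one syllable of $W$, whose type is adjacent to all other vertices of $\La$. This is impossible if $|\La|\geq 2$, which proves (1).

For (2), we show that $g$ is not conjugate into $\gp_{\G\setminus\{v\}}$ for any $v\in\La$. Suppose that it is. If $\La=\{v\}$, then $\rho_\La(g)=1$, whereas $W$ is a single syllable. If $|\La|\geq2$, note that $\rho_\La(g)$ is also conjugate into $\gp_{\G\setminus\{v\}}$, so the reduced words for its powers have boundedly many syllables of type $v$. This contradicts (1).
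\end{proof}

\begin{defn}
A \emph{piece} of $g\in\gp_\G$ is a factor of $\esupp(g)$ with at least two vertices.
\end{defn}

Conjugate elements have the same pieces. If $\La$ is a piece of $g$, then $g$ is conjugate into $\gp_{\La\cup\La^\perp}$.

The following is a rewording of \cite[Proposition~2.10 and Lemma~2.11]{FK}, which build on work of Genevois and of Minasyan and Osin. It can be taken as the definition of the two classes of elements, much as in \cite[Definition~2.8]{FK}. We derive it from the geometric definitions in Appendix~\ref{app}.

\begin{prop}\label{prop:dictionary}
An element of $\gp_\G$ is:
\begin{enumerate}
    \item regular if and only if it has a piece $\La$ such that $\gp_{\La^\perp}$ is finite;
    \item strongly irreducible if and only if it has a piece that is not contained in a join.
\end{enumerate}
\end{prop}

\subsection{Actions on trees}\label{sub:trees}

For $v\in\G$, let $\T_v$ be the Bass--Serre tree of the splitting $\gp_\G=\gp_{\St(v)}\ast_{\gp_{\lk(v)}}\gp_{\G\setminus\{v\}}$. An element $g$ is elliptic in $\T_v$ exactly when $\esupp(g)$ is contained in $\St(v)$ or in $\G\setminus\{v\}$. In other words,
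\begin{equation}\label{eq:tree}
    g\text{ is loxodromic in }\T_v\iff v\text{ lies in a piece of }g.
\end{equation}
\emph{Serre's lemma} \cite[I.6.5, Corollary~2]{Serre} states that a group $\langle u_1,\dots,u_m\rangle$ acting on a tree without inversions fixes a vertex, provided that all the $u_i$ and $u_iu_j$ are elliptic. We use it as in \cite[Lemma~3.3]{FK}.

\begin{lem}\label{lem:serre}
Let $U\sq\gp_\G$. If a vertex $v$ lies in a piece of some $f\in\langle U\rangle$, then it lies in a piece of some element of $U^2$.
\end{lem}

\begin{proof}
Choose $u_1,\dots,u_m\in U$ with $f\in\langle u_1,\dots,u_m\rangle$. By \eqref{eq:tree}, this subgroup fixes no vertex of $\T_v$, so some $u_i$ or $u_iu_j$ is loxodromic. If $u_i$ is loxodromic, then so is $u_i^2$. Now apply \eqref{eq:tree} again.
\end{proof}

\section{Constructing short elements of large support}\label{sec:main}

In Section~\ref{sub:combining} we prove both theorems, assuming one estimate on powers of an element. That estimate is proved in Section~\ref{sub:thin}.

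\subsection{Combining pieces}\label{sub:combining}

\begin{defn}
Given $\La\sq\G$, an element $x\in\gp_\G$ is \emph{$\La$--thin} if $\La\not\sq\supp(x)$.
\end{defn}

\begin{prop}[Thin factorisations]\label{prop:thin}
Let $\La$ be a piece of $g$, and let $n,r\geq1$. If $g^n$ is a product of $r$ elements that are $\La$--thin, then $n\leq(2d-1)r$.
\end{prop}

We call two irreducible sets $\La,\Delta\sq\G$ \emph{transverse} if neither contains the other and $\La\not\sq\Delta^\perp$. This relation is symmetric. Since $\La^o$ is connected and no edge of $\G^o$ runs from $\Delta$ to $\Delta^\perp$, transversality implies that $\La\not\sq\Delta\cup\Delta^\perp$. Hence all elements of $\gp_{\Delta\cup\Delta^\perp}$ are $\La$--thin.

The next lemma is the heart of the proof. Indices are taken modulo $r$.

\begin{lem}\label{lem:combining}
Let $h_1,\dots,h_r\in\gp_\G$ with $r\geq2$, and let $\La_i$ be a piece of $h_i$. Suppose that $\La_i$ and $\La_{i+1}$ are transverse for all $i$. Then there are $m_i\in\{0,12d\}$ such that
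\[ \La_1\cup\dots\cup\La_r\sq\esupp(h_1^{m_1}\cdots h_r^{m_r}). \]
\end{lem}

\begin{proof}
Set $K_i:=\gp_{\La_i\cup\La_i^\perp}$. By transversality, the elements of $K_{i-1}$ and $K_{i+1}$ are $\La_i$--thin.

\smallskip
\textbf{Step~1.} \emph{Choosing the exponents.}

Write $h_i=c_ig_ic_i^{-1}$ with $g_i\in K_i$. Let $y_i$ be an element of least length in the double coset $K_ic_i^{-1}c_{i+1}K_{i+1}$, and write $c_i^{-1}c_{i+1}=b_iy_ia_{i+1}$ with $b_i\in K_i$ and $a_{i+1}\in K_{i+1}$. For any exponents, the product $h:=h_1^{m_1}\cdots h_r^{m_r}$ is conjugate to
\[ z_1y_1\cdots z_ry_r,\qquad\text{where } z_i:=a_ig_i^{m_i}b_i\in K_i. \]
By Proposition~\ref{prop:thin}, the element
\[ (a_ig_i^{12d}b_i)(a_ib_i)^{-1}=(a_ig_ia_i^{-1})^{12d} \]
is not a product of six $\La_i$--thin elements. Inverses of thin elements are thin, so we can choose $m_i\in\{0,12d\}$ such that $z_i$ is not a product of three $\La_i$--thin elements. Then no element of
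\[ X_i:=K_i\cap (K_{i-1}z_iK_{i+1}) \]
is $\La_i$--thin.

Among all tuples $(x_1,\dots,x_r)\in X_1\times\dots\times X_r$ for which $x_1y_1\cdots x_ry_r$ is conjugate to $h$, choose one minimising $\sum_i|x_i|$. Such tuples exist, as $(z_1,\dots,z_r)$ is one. Represent each $x_i$ and $y_i$ by a reduced word, which we call a \emph{block}. The blocks $y_i$ may be empty, but the blocks $x_i$ are not, because $\La_i\sq\supp(x_i)$. By this inclusion and Lemma~\ref{lem:cyclic}(2), the next step completes the proof.

\smallskip
\textbf{Step~2.} \emph{The word $x_1y_1\cdots x_ry_r$ is cyclically reduced.}

Suppose not, and write the word around a circle. There is then an arc $\alpha$, running forwards from a syllable $s$ to another syllable $t$ of the same type $v$, whose interior syllables all have type in $\lk(v)$. Blocks are reduced, so $\alpha$ is not a subword of a block. Thus $\alpha$ passes the end of the block of $s$ and the beginning of the block of $t$. In particular, $s$ can be slid to the end of its block, and $t$ to the beginning of its block. Observe that
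\begin{equation}\label{eq:arc}
    \text{if $\alpha$ meets the block $x_l$, then $s,t\in K_l$.}
\end{equation}
Indeed, either $x_l$ contains $s$ or $t$, and then $v\in\La_l\cup\La_l^\perp$, or $x_l$ lies in the interior of $\alpha$, and then $\La_l\sq\lk(v)$, that is, $v\in\La_l^\perp$.

If $s$ lies in a block $y_i$, then $\alpha$ meets $x_{i+1}$. So $s\in K_{i+1}$ and $|y_is^{-1}|<|y_i|$, contradicting the choice of $y_i$. Similarly, if $t$ lies in a block $y_i$, then $\alpha$ meets $x_i$. So $t\in K_i$ and $|t^{-1}y_i|<|y_i|$, which is again a contradiction.

Hence $s$ lies in a block $x_i$ and $t$ in a block $x_j$. Now $\alpha$ meets $x_i,x_{i+1},x_{j-1}$ and $x_j$, so \eqref{eq:arc} gives $s\in K_i\cap K_{i+1}$ and $s\in K_{j-1}\cap K_j$. It follows that $X_is^{-1}=X_i$ and $sX_j=X_j$. Slide $s$ along $\alpha$ and multiply it with $t$. This replaces $x_i$ by $x_is^{-1}$ and $x_j$ by $sx_j$, or $x_i$ by $sx_is^{-1}$ if $i=j$. The new tuple lies in $X_1\times\dots\times X_r$, gives the same conjugacy class, and has smaller total length. This contradicts the choice of $(x_1,\dots,x_r)$.
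\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Since $\Sigma$ is irreducible and $|\Sigma|\geq2$, it is contained in a piece of $f$. By Lemma~\ref{lem:serre}, the pieces of the elements of $U^2$ cover $\Sigma$. Let $\mathcal{P}$ be a minimal subfamily that covers $\Sigma$, and set $k:=|\mathcal{P}|$. Each member of $\mathcal{P}$ contains a vertex of $\Sigma$ that lies in no other member. Hence no member contains another, and $k\leq|\G|$. We also have $k\leq d|U|^2$, as an element has at most $d$ pieces. If $k=1$, we are done with $n=2$, so assume that $k\geq2$.

Make $\mathcal{P}$ into a graph by joining transverse members by an edge. Distinct members $\La,\Delta$ that are not joined satisfy $\La\sq\Delta^\perp$. Since every member meets $\Sigma$ and $\Sigma$ is not a join, this graph is connected. Walking around a spanning tree gives a closed walk $\La_1,\dots,\La_r$ of length $r=2(k-1)$ that visits every member of $\mathcal{P}$.

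Choose $h_i\in U^2$ having $\La_i$ as a piece. Lemma~\ref{lem:combining} provides an element $g=h_1^{m_1}\cdots h_r^{m_r}$ with $\Sigma\sq\esupp(g)$. We have $g\in U^n$ for
\[ n=2(m_1+\dots+m_r)\leq 48d(k-1)\leq N, \]
and $n\geq1$ because $g\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\langle U\rangle$ be regular, respectively strongly irreducible, and let $\Sigma$ be the piece of $f$ given by Proposition~\ref{prop:dictionary}. By Theorem~\ref{thm:support}, some $g\in U^n$ with $1\leq n\leq N$ has a piece $\La\supseteq\Sigma$. If $\gp_{\Sigma^\perp}$ is finite, then so is its subgroup $\gp_{\La^\perp}$. If $\Sigma$ is not contained in a join, then neither is $\La$. Hence $g$ is regular, respectively strongly irreducible, by Proposition~\ref{prop:dictionary}.
\end{proof}

\subsection{Thin factorisations of powers}\label{sub:thin}

It remains to prove Proposition~\ref{prop:thin}. The point is that a high power contains a sequence of syllables that cannot be reordered and that visits prescribed vertices in turn.

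\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Suppose first that $g$ is represented by a cyclically reduced word, and let $W$ be the word for $\rho_\La(g)$ from Lemma~\ref{lem:cyclic}(1). Write $g^n=q_1\cdots q_r$, and let $v_i\in\La\setminus\supp(q_i)$. Concatenate reduced words for the elements $\rho_\La(q_i)$ and reduce the result. Reduction only deletes syllables or changes them within their vertex groups. We therefore obtain a reduced word $Q_1\cdots Q_r$ for $\rho_\La(g)^n$ in which the (possibly empty) subword $Q_i$ has no syllable of type $v_i$. By Theorem~\ref{thm:nf}, this word is obtained from $W^n$ by swaps.

Assume for a contradiction that $n>(2d-1)r$. By \eqref{eq:diam}, there is a walk $w_1,\dots,w_\ell$ in $\La^o$ that visits $v_1,\dots,v_r$ in this order, with $\ell\leq1+(2d-1)(r-1)\leq n$. For each $j\leq\ell$, mark a syllable of type $w_j$ in the $j$--th copy of $W$ in $W^n$. As $w_j$ and $w_{j+1}$ are not adjacent in $\G$, no swap changes the order of the marked syllables. So $Q_1\cdots Q_r$ contains syllables $t_1,\dots,t_r$ of types $v_1,\dots,v_r$, with each $t_{i+1}$ equal to $t_i$ or to the right of it. Since $t_i$ does not lie in $Q_i$, induction on $i$ shows that $t_i$ lies to the right of $Q_i$. For $i=r$ this is absurd.

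In general, choose $c$ such that $cgc^{-1}$ is represented by a cyclically reduced word. Single syllables are $\La$--thin, since $|\La|\geq2$. So, for every $k\geq1$, the element $(cgc^{-1})^{nk}$ is a product of $rk+2|c|$ elements that are $\La$--thin. The first case gives $nk\leq(2d-1)(rk+2|c|)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharpness}

For graphs with $\dim(\G)=2$, Theorem~\ref{thm:main} gives $n\leq96|\G|$. An example of Fioravanti and Kerr shows that this is optimal up to the constant.

\begin{exm}[{\cite[Example~4.1]{FK}}]
For $m\geq2$, let $\G$ be the bipartite graph on $u_1,\dots,u_m$ and $w_1,\dots,w_m$ in which $u_i$ is adjacent to $w_j$ exactly when $i\neq j$. Take infinite cyclic vertex groups, identify each vertex with a generator, and let $U=\{u_1,\dots,u_m\}$. The element $u_1\cdots u_m$ has the piece $U$, and $U^\perp=\emptyset$, so it is regular and strongly irreducible. A product of fewer than $m$ elements of $U$ omits some $u_i$, so $w_i\in\La^\perp$ for any piece $\La$ that it has. Such a product is neither regular nor strongly irreducible. Hence $n\geq|\G|/2$ is necessary.
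\end{exm}

The same example shows that the bound $48d^2|U|^2$ must involve $|U|$, and \cite[Proposition~4.3]{FK} shows that it must involve $d$. We do not claim that the two exponents are optimal.

\appendix

\section{Recognising loxodromics from their supports}\label{app}

Here we prove Proposition~\ref{prop:dictionary}, which was used in neither Theorem~\ref{thm:support} nor Proposition~\ref{prop:thin}. For regular elements we follow the strategy of \cite{MO15} and \cite[Lemma~2.11]{FK}, with Proposition~\ref{prop:thin} taking the place of the theory of parabolic subgroups.

\subsection{Regular elements}

We need two general facts about an element $g$ of a group $G$.
\begin{enumerate}
    \item[(a)] If $g$ is a generalised loxodromic, then it has infinite order and each of its positive powers has virtually cyclic centraliser \cite[Lemma~6.5 and Corollary~6.6]{DGO}.
    \item[(b)] Suppose that $G$ acts on a simplicial tree, that $g$ is loxodromic, and that a bounded segment of its axis has finite pointwise stabiliser. Then $g$ is a WPD element \cite[Corollary~4.3]{MO15}, and hence a generalised loxodromic \cite[Theorem~1.4]{Osin}.
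\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}(1)]
Let $g$ be regular, and conjugate it so that $\supp(g)=\esupp(g)$. Then $g$ is the product of the commuting elements $\rho_\La(g)$, where $\La$ ranges over the factors of $\supp(g)$. One of these, say $p=\rho_\La(g)$, has infinite order. Write $g=pz$ with $z\in\gp_{\La^\perp}$. Since $\langle p\rangle\times\langle z\rangle$ centralises $g$, fact~(a) shows that $z$ has finite order. Thus $g^n=p^n\in\gp_\La$ for some $n\geq1$, and regularity forces $|\La|\geq2$. Finally, $\langle p\rangle\times\gp_{\La^\perp}$ centralises $g^n$, so $\gp_{\La^\perp}$ is finite by~(a).

Conversely, let $\La$ be a piece of $g$ with $\gp_{\La^\perp}$ finite, and pick $v\in\La$. By \eqref{eq:tree}, $g$ is loxodromic in $\T_v$. The groups $\gp_w$ are all elliptic there, so no positive power of $g$ is conjugate into one. Conjugating $g$, we can assume that its axis contains an edge with stabiliser $E:=\gp_{\lk(v)}$. By~(b), it suffices to show that $E\cap g^{6d}Eg^{-6d}$ is finite. This group is conjugate to $E\cap yEy^{-1}$, where $y$ is an element of least length in $Eg^{6d}E$. The elements of $E$ are $\La$--thin, while $g^{6d}$ is not a product of three $\La$--thin elements, by Proposition~\ref{prop:thin}. Hence $\La\sq\supp(y)$.

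We claim that, if $x,x'\in E$ satisfy $xyx'=y$, then $x\in\gp_{\La^\perp}$. This gives $E\cap yEy^{-1}\leq\gp_{\La^\perp}$ and finishes the proof. We argue by induction on $|x|$. If $x\neq1$, the concatenation of reduced words for $x,y,x'$ is longer than $|y|$, so it contains a reducible pair $s,t$. These lie in different words of the three, so they belong to $E$. Neither lies in $y$, as it could then be slid off one end of $y$, contradicting minimality. Thus $s$ lies in $x$ and $t$ lies in $x'$. It follows that $s$ commutes with $y$, that $s\in\gp_{\La^\perp}$, and that $|xs^{-1}|<|x|$. Now apply the inductive hypothesis to $(xs^{-1})y(sx')=y$.
\end{proof}

\subsection{Strongly irreducible elements}

The vertices of the \emph{contact graph} are the hyperplanes of the Cayley graph of $\gp_\G$ with respect to all syllables, two being adjacent when their carriers meet \cite[Definition~1.1]{Valiunas}. The hyperplanes of type $v$ correspond, via their carriers, to the left cosets of $\gp_{\St(v)}$ \cite[Section~2]{GM}. So the contact graph has vertex set $\bigsqcup_{v\in\G}\gp_\G/\gp_{\St(v)}$, and two distinct vertices are adjacent when the cosets intersect.

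\begin{proof}[Proof of Proposition~\ref{prop:dictionary}(2)]
Let $\La$ be a piece of $g$ that is not contained in a join. Then $\La$ is not contained in a star, so all elements of the subgroups $\gp_{\St(w)}$ are $\La$--thin. Fix $v\in\G$ and $n\geq1$, and let $r$ be the distance from $\gp_{\St(v)}$ to $g^n\gp_{\St(v)}$ in the contact graph. There is a chain of $r+1$ cosets, each meeting the next, with $1$ in the first and $g^n$ in the last. Hence $g^n$ is a product of $r+1$ elements that are $\La$--thin. Proposition~\ref{prop:thin} gives $r+1\geq n/(2d-1)$, so $g$ is loxodromic.

If $g$ has no such piece, then $\esupp(g)$ has at most one vertex or is contained in a join $A\cup B$. Either way, after conjugating we have $\langle g\rangle\sq\gp_{\St(v)}\gp_{\St(w)}$ for some $v,w\in\G$; in the second case, take $v\in A$ and $w\in B$. Every coset $g^n\gp_{\St(w)}$ then meets $\gp_{\St(v)}$, so $g$ has a bounded orbit and is not loxodromic.
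\end{proof}

\end{document}
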